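# A short counting proof of high density piecewise syndeticity in amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nasso, Goldbring, Jin, Leth, Lupini and Mahlburg proved the following in every countable amenable group. If $A$ has upper density $\alpha>0$ along a Følner sequence and $B$ has positive Banach density, then $BA$ is upper syndetic of level $\alpha$. We give a self-contained proof of under a page. It uses only the definition of a Følner sequence, one diagonal subsequence and finite counting. In particular, it does not need the fact that finitely many translates of $B$ have a union of density close to $1$, on which the original proof rests.

## 1. Introduction

Let $G$ be a countable amenable group. A *Følner sequence* is a sequence $\mathcal S=(S_m)$ of nonempty finite subsets of $G$ such that $|gS_m\triangle S_m|=o(|S_m|)$ for every $g\in G$. For $X\subseteq G$ put
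$$\overline d_{\mathcal S}(X)=\limsup_{m\to\infty}\frac{|X\cap S_m|}{|S_m|},$$
and define $\underline d_{\mathcal S}(X)$ in the same way with $\liminf$. The *Banach density* $\mathrm{BD}(X)$ is the supremum of $\overline d_{\mathcal S}(X)$ over all Følner sequences $\mathcal S$.

The following is the main theorem of [7] (Theorem 2.3 there; we follow the arXiv numbering).

**Theorem 1.** *Let $\mathcal S$ be a Følner sequence for $G$, and let $A,B\subseteq G$ satisfy $\overline d_{\mathcal S}(A)=\alpha>0$ and $\mathrm{BD}(B)>0$. Then $BA$ is upper $\mathcal S$-syndetic of level $\alpha$. That is, there is a finite $F\subseteq G$ such that*
$$\overline d_{\mathcal S}\big(\{x\in G: Lx\subseteq FBA\}\big)\ge\alpha\qquad\text{for every finite }L\subseteq G.$$

### Previous work

Jin [10] proved that the sum of two sets of integers of positive Banach density is piecewise syndetic. Beiglböck, Bergelson and Fish [2] extended this to countable amenable groups. Elementary proofs appear in [1, 2] and, for $\mathbb Z$, in [4]. These results say that the sets $\{x:Lx\subseteq FBA\}$ are nonempty, but do not bound their density along $\mathcal S$.

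For centred cubes in $\mathbb Z^d$, Theorem 1 was proved in [6] using a Lebesgue density theorem for nonstandard cuts. The general case is in [7]. Björklund [3] proved its lower-density companion by ergodic theory.

The simplest earlier proof of Theorem 1 that I know is the one in [7]. It has three ingredients.

1. **A fattening lemma** [7, Fact 2.1]. There is a hyperfinite Følner set $Y$ in which $FB$ has density arbitrarily close to $1$ for suitable finite $F$. This is imported from the proof of [5, Lemma 4.6], which uses quasi-tilings of Ornstein–Weiss type. It can also be obtained from the elementary proof of [2, Lemma 3.2], at the cost of constructing a new Følner sequence.
2. **An average over $Y$** [7, Lemma 2.2], set up by the transfer principle.
3. **An integral against Loeb measure**, where countable additivity gives the exact level $\alpha$.

### What is new

The contribution of this note is the proof, which differs from that of [7] in two ways.

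**The fattening lemma is not needed.** We average over $B\cap Y$ instead of $Y$. The set $FB$ then only has to contain most of each translate of $B$, and this is automatic when its density is nearly maximal. Any Følner sequence along which $B$ has positive upper density will do, even if the density of $FB$ along it stays far from $1$.

**The exact level comes from one pointwise inequality**, namely (4) below. This replaces the measure theory, so every average can be taken over an ordinary finite set.

Several ideas are borrowed. The averaging identity (2) is the finite form of ingredient 2; see also [4, Lemma 1]. The diagonal subsequence and the supremum of the densities of the sets $FB$ are the opening step of the proof of [2, Lemma 3.2]. Property (3) is a density analogue of the approximate covering lemmas of Green–Ruzsa [8] and Sanders [11]; see also Ruzsa's covering lemma in [9]. Products with many representations and a greedy choice of translates appear in [7, §3], where they give only levels below $\alpha\,\mathrm{BD}(B)$. None of these results is assumed below.

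## 2. Proof of Theorem 1

The idea is that if $x$ has many representations $x=ba$, then for each $g\in L$ one of them has $gb\in FB$, so that $gx\in FBA$.

For finite $F,L\subseteq G$ write
$$W(F,L)=\{x\in G:Lx\subseteq FBA\}.$$
For every Følner sequence $(S_m)$, every $X\subseteq G$ and every $g\in G$, we have
$$|gX\cap S_m|=|X\cap g^{-1}S_m|=|X\cap S_m|+o(|S_m|).\tag{1}$$

Since $\mathrm{BD}(B)>0$, there is a Følner sequence $(Y_n)$ such that the sets $B_n=B\cap Y_n$ are nonempty and $|B_n|/|Y_n|$ has a positive limit. Write $\delta(X)=\lim_n|X\cap Y_n|/|Y_n|$ whenever this limit exists. As $G$ has only countably many finite subsets, we may pass to a diagonal subsequence along which $\delta(FB)$ exists for every finite $F$.

Consider the normalized representation function
$$f_n=\frac1{|B_n|}\sum_{b\in B_n}\mathbf 1_{bA},\qquad 0\le f_n\le1.$$
For each fixed $n$, applying (1) to the finitely many sets $bA$ gives
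$$\frac1{|S_m|}\sum_{x\in S_m}f_n(x)=\frac{|A\cap S_m|}{|S_m|}+o(1)\qquad(m\to\infty).\tag{2}$$

**Lemma.** *For every $\varepsilon>0$ there is a finite set $F_\varepsilon\subseteq G$ such that, for every finite $L\subseteq G$ and all sufficiently large $n$, we have $f_n\le\varepsilon$ outside $W(F_\varepsilon,L)$.*

*Proof.* Choose a finite set $F=F_\varepsilon$ with $\delta(FB)>\sup_K\delta(KB)-\varepsilon\,\delta(B)$, where $K$ ranges over the finite subsets of $G$. Then
$$\delta(gB\setminus FB)=\delta\big((F\cup\{g\})B\big)-\delta(FB)<\varepsilon\,\delta(B)\qquad\text{for all }g\in G.\tag{3}$$
The set $E_g=\{b\in B:gb\notin FB\}$ equals $g^{-1}(gB\setminus FB)$, so $\delta(E_g)<\varepsilon\,\delta(B)$ by (1) for $(Y_n)$. Hence, for all large $n$, we have $|E_g\cap B_n|\le\varepsilon|B_n|$ for every $g\in L$.

Take such an $n$, and let $x\notin W(F,L)$. Pick $g\in L$ with $gx\notin FBA$. If $b\in B_n$ and $x\in bA$, then $gx\in gbA$, which forces $b\in E_g$. Thus $f_n(x)\le|E_g\cap B_n|/|B_n|\le\varepsilon$. ∎

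*Proof of Theorem 1.* If $F_{1/2}$ satisfies the conclusion, we are done. Otherwise there are a finite set $L_0$ and a number $\varepsilon>0$ such that $W_0=W(F_{1/2},L_0)$ has
$$\overline d_{\mathcal S}(W_0)=\alpha-2\varepsilon.$$
We show that $F_\varepsilon$ then satisfies the conclusion.

Let $L$ be finite and put $W=W(F_\varepsilon,L)$. By the lemma, we can fix $n$ so large that $f_n\le\frac12$ outside $W_0$ and $f_n\le\varepsilon$ outside $W$. Then
$$f_n\le\varepsilon+\tfrac12\mathbf 1_{W_0}+\tfrac12\mathbf 1_W\qquad\text{on all of }G,\tag{4}$$
because $f_n$ is at most $\varepsilon$ outside $W$, at most $\frac12$ on $W\setminus W_0$, and at most $1$ on $W\cap W_0$. Average (4) over $S_m$ and take the upper limit as $m\to\infty$. By (2),
$$\alpha\le\varepsilon+\tfrac12(\alpha-2\varepsilon)+\tfrac12\,\overline d_{\mathcal S}(W).$$
This says that $\overline d_{\mathcal S}(W)\ge\alpha$. ∎

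## 3. Lower density and the number of translates

The proof of Theorem 1 is complete. The same lemma also gives the remaining theorems of [7], with a set $F$ that depends only on $B$ and the permitted error.

**Theorem 2.** *Let $\mathrm{BD}(B)=\beta>0$ and $0<\varepsilon<1$. There is a set $F\subseteq G$ with*
$$|F|\le1+\frac{1-\beta}{\varepsilon\beta}$$
*such that, for every $A\subseteq G$, every Følner sequence $\mathcal S$ and every finite $L\subseteq G$, the set $W=\{x:Lx\subseteq FBA\}$ satisfies*
$$\overline d_{\mathcal S}(W)\ge\frac{\overline d_{\mathcal S}(A)-\varepsilon}{1-\varepsilon}
\qquad\text{and}\qquad
\underline d_{\mathcal S}(W)\ge\frac{\underline d_{\mathcal S}(A)-\varepsilon}{1-\varepsilon}.$$

*Proof.* Put $k(t)=\lfloor(1-t)/(\varepsilon t)\rfloor$. The floor function is right-continuous, so $k(t)=k(\beta)$ for all $t\le\beta$ sufficiently close to $\beta$. We may therefore choose $(Y_n)$ as in Section 2 with $k(\delta(B))=k(\beta)$.

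Start with $F=\{1_G\}$. As long as some $g$ violates the inequality in (3), add it to $F$. The density $\delta(FB)$ starts at $\delta(B)$, increases by at least $\varepsilon\,\delta(B)$ at each step, and never exceeds $1$. So (3) holds after at most $k(\beta)$ steps. This construction does not involve $A$, $\mathcal S$ or $L$.

The proof of the lemma used no property of $F$ other than (3). So, given $A$ and $L$, we can fix $n$ with
$$f_n\le\varepsilon+(1-\varepsilon)\mathbf 1_W.$$
Average over $S_m$, apply (2), and take upper or lower limits. ∎

The lower-density inequality shows that $BA$ is lower $\mathcal S$-syndetic of every positive level below $\underline d_{\mathcal S}(A)$. This is the result of Björklund mentioned above, also proved in [7, Theorem 2.4].

Now suppose that $\overline d_{\mathcal S}(A)=\alpha>0$. Since $|F|$ is an integer, taking $\varepsilon$ slightly below $\alpha$ gives a positive level with $|F|\le\frac1{\alpha\beta}-\frac1\alpha+1$. This is [7, Theorem 3.1].

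Finally, for $0<\gamma<\alpha\beta$, taking $\varepsilon=\gamma/\beta$ gives $|F|\le1+\frac{1-\beta}{\gamma}$ and level $\frac{\alpha\beta-\gamma}{\beta-\gamma}$. When $\beta<1$, this exceeds the level $\frac{\alpha\beta-\gamma}{1-\gamma}$ stated with the same bound on $|F|$ in [7, Theorem 3.2].

## References

[1] T. Banakh, *The Solecki submeasures and densities on groups*, arXiv:1211.0717.

[2] M. Beiglböck, V. Bergelson and A. Fish, *Sumset phenomenon in countable amenable groups*, Adv. Math. 223 (2010), 416–432.

[3] M. Björklund, *Product set phenomena for measured groups*, Ergodic Theory Dynam. Systems; arXiv:1606.00616.

[4] M. Di Nasso, *An elementary proof of Jin's theorem with a bound*, Electron. J. Combin. 21(2) (2014), #P2.37.

[5] M. Di Nasso, I. Goldbring, R. Jin, S. Leth, M. Lupini and K. Mahlburg, *On a sumset conjecture of Erdős*, Canad. J. Math. 67 (2015), 795–809; arXiv:1307.0767.

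[6] M. Di Nasso, I. Goldbring, R. Jin, S. Leth, M. Lupini and K. Mahlburg, *High density piecewise syndeticity of sumsets*, Adv. Math. 278 (2015); arXiv:1310.5729.

[7] M. Di Nasso, I. Goldbring, R. Jin, S. Leth, M. Lupini and K. Mahlburg, *High density piecewise syndeticity of product sets in amenable groups*, J. Symb. Log. 81 (2016); arXiv:1505.04701.

[8] B. Green and I. Z. Ruzsa, *Sets with small sumset and rectification*, Bull. London Math. Soc. 38 (2006), 43–52.

[9] T. Tao and V. H. Vu, *Additive Combinatorics*, Cambridge University Press, 2006, Chapter 2.

[10] R. Jin, *The sumset phenomenon*, Proc. Amer. Math. Soc. 130 (2002), 855–861.

[11] T. Sanders, *A statistical approach to covering lemmas*, European J. Combin.
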